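\documentclass[a4paper]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{introdefinition}{Definition}
\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\VF}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Hel}{\mathrm{Hel}}
\newcommand{\tks}{\mathrm{tks}}
\newcommand{\Tks}{\mathrm{Tks}}

\begin{document}

\title[Trunkenness is not a function of helicity]{A short proof that trunkenness is not a function of helicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

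\begin{abstract}
We give a short, self-contained proof of the theorem of Dehornoy and Rechtman that the helicity of an ergodic volume-preserving vector field on~$\Sph^3$ does not determine its trunkenness.
The original proof relies on the continuity of the trunkenness, which we disprove by an explicit example.
Upper semicontinuity turns out to be enough.
\end{abstract}

\maketitle

\tableofcontents

This note compares two invariants of volume-preserving vector fields on~$\Sph^3$.
Such invariants matter in physics because the vorticity of an ideal fluid and the magnetic field of an ideal plasma evolve by volume-preserving diffeomorphisms, so that every invariant gives a conservation law.

The classical example is the \emph{helicity}.
If $X$ preserves the volume form~$\Omega$ and $\iota_X\Omega=d\lambda$, it is the number $\Hel(X)=\int\lambda\wedge d\lambda$, which Arnold interpreted as an average linking number of orbits~\cite{Arnold}.
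For ergodic fields, replacing the linking number by signatures~\cite{GG} or by Vassiliev invariants~\cite{BM} only produces functions of the helicity.
Kudryavtseva~\cite{Kud} and Enciso, Peralta-Salas and Torres de Lizaur~\cite{EPT} showed that every sufficiently regular invariant is such a function.

\bigskip
Starting from Ozawa's trunk of a knot~\cite{Ozawa}, Dehornoy and Rechtman~\cite{DR} introduced an invariant of a different kind.
Let $\Sph^3$ be the unit sphere of~$\C^2$ and let $\Omega$ be its round volume form, with total volume~$1$.
A \emph{height function} is a function $h_0\circ\sigma$, where $h_0(z_1,z_2)=(1+\Re z_1)/2$ and $\sigma$ is an orientation-preserving diffeomorphism of~$\Sph^3$.
Its levels are two points and a family of spheres.

\begin{introdefinition}[\cite{DR}]\label{D:Tks}
The \emph{trunkenness} of an $\Omega$-preserving vector field~$X$ is
\[
\Tks(X):=\inf_{\substack{h\mathrm{~height}\\\mathrm{function}}}\tks_h(X),
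\qquad\text{where}\qquad
\tks_h(X):=\max_{t\in[0,1]}\int_{h^{-1}(t)}|\iota_X\Omega|.
\]
\end{introdefinition}

The theorem we reprove is the one showing that this invariant is new, even for ergodic fields \cite[Theorem~C]{DR}.\footnote{The letters A--D refer to the four theorems of the introduction of~\cite{DR}, in order.}
It is the second sentence of the following statement.

\begin{introtheorem}\label{T:Main}
For every $a\in(0,1)$ there is a smooth, non-singular, ergodic $\Omega$-preserving vector field~$X$ on~$\Sph^3$ with
\[\Hel(X)=1\qquad\text{and}\qquad a\le\Tks(X)<3a.\]
In particular, no function~$f$ satisfies $\Tks(X)=f(\Hel(X))$ for all ergodic volume-preserving vector fields~$X$ on~$\Sph^3$.
\end{introtheorem}

The proof in~\cite{DR} has three steps.
The first is a continuity theorem for the trunkenness, in which both the field and the invariant measure vary \cite[Theorem~B]{DR}.
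The second computes the trunkenness of the linear, or Seifert, flows.
It approximates the volume by measures carried by links, and uses the trunk of torus knots and a theorem of Zupan on cables.
The third perturbs two Seifert flows into ergodic ones by a theorem of Katok~\cite{Katok}, and applies continuity again.
Lambert-Cole has adapted the arguments of~\cite{DR} to invariants defined relative to a fibration~\cite{LC}.
We know of no other proof.

We keep the idea of perturbing Seifert flows, but we need no continuity theorem, no singular measures and no results on trunks of knots.
The lower bound for Seifert flows comes from Stokes' formula on a single curve.
To carry it over to ergodic fields, we observe that $\Tks$ is an infimum of continuous functions.
Hence the condition $\Tks<3a$ is open and the condition $\Tks\ge a$ is closed.
So it suffices to find an ergodic field that is both \emph{close} to one Seifert field and a \emph{limit of conjugates} of Seifert fields.
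The method of Anosov and Katok~\cite{AK} produces exactly such fields, and we include the short argument.

Avoiding the continuity theorem is in fact necessary.
It fails even for a fixed volume and for convergence in the $C^\infty$-topology.

\begin{introtheorem}\label{T:Jump}
Set $F=2\Re(\bar z_1z_2)$. The vector fields
\[Y_\epsilon(z_1,z_2)=2\pi i\,\big(Fz_1,\,(F+\epsilon)z_2\big),\qquad\epsilon\in\R,\]
preserve~$\Omega$. They satisfy $\Tks(Y_\epsilon)=0$ for $\epsilon\neq0$, whereas $\Tks(Y_0)\ge1/2$.
\end{introtheorem}

Dehornoy and Rechtman also deduce from continuity that the trunkenness of an ergodic field is the growth rate of the trunk of its long pieces of orbits.
Theorem~\ref{T:Jump} invalidates this deduction, but $Y_0$ is not ergodic, and we neither prove nor disprove that formula.
Their Theorems~A and~D, on topological conjugacy and on periodic orbits, are neither used nor discussed here.

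Section~\ref{S:Semi} contains the semicontinuity statement and Section~\ref{S:Seifert} the bounds for Seifert flows.
Theorem~\ref{T:Main} is proved in Section~\ref{S:Helicity}.
Theorem~\ref{T:Jump}, which plays no role in that proof, is proved in Section~\ref{S:Jump}.


\section{Semicontinuity of the trunkenness}
\label{S:Semi}

In~\cite{DR} the flux through a closed surface~$S$ is first defined as the limit of $\frac1\epsilon\mathrm{vol}(\phi_X^{[0,\epsilon]}(S))$ as $\epsilon\to0$, where $\phi_X$ is the flow of~$X$.
As noted there, this limit is the integral $\int_S|\iota_X\Omega|$ of Definition~\ref{D:Tks}.
Indeed the map $(t,p)\mapsto\phi_X^t(p)$ on $\R\times S$ pulls $\Omega$ back to $dt\wedge\iota_X\Omega$, and it is injective on $[0,\epsilon]\times K$ when $K$ is a compact set on which $X$ is transverse to~$S$ and $\epsilon$ is small.

Let $\VF$ be the Fr\'echet space of smooth $\Omega$-preserving vector fields, with the $C^\infty$-topology.
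The group~$G$ of diffeomorphisms preserving~$\Omega$ acts on it.
The helicity is $G$-invariant.
It is also continuous, since the primitive $d^*\Delta^{-1}\iota_X\Omega$ depends continuously on~$X$.
The next lemma is the part of the continuity argument of~\cite{DR} that we retain.

\begin{lemma}\label{L:Semi}
The trunkenness is $G$-invariant, and for every $a\in\R$ the set $\{\Tks\ge a\}$ is closed in~$\VF$.
\end{lemma}

\begin{proof}
Invariance follows from $\tks_h(g_*X)=\tks_{h\circ g}(X)$.
The levels of a given height function~$h$ have area at most some constant~$C_h$, so that
\[|\tks_h(X)-\tks_h(X')|\le C_h\,\|\iota_{X-X'}\Omega\|_{C^0}.\]
Thus $\{\Tks\ge a\}=\bigcap_h\{\tks_h\ge a\}$ is an intersection of closed sets.
\end{proof}


\section{Trunkenness of Seifert flows}
\label{S:Seifert}

We use the coordinates $s\in[0,1]$ and $x,y\in\R/\Z$ given by
\[(z_1,z_2)=\big(\sqrt s\,e^{2\pi ix},\ \sqrt{1-s}\,e^{2\pi iy}\big),\]
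in which $\Omega=ds\wedge dx\wedge dy$.
The fields $\partial_x,\partial_y$ and the forms $s\,dx$, $(1-s)\,dy$ are smooth on all of~$\Sph^3$.
Let $T$ be the Clifford torus $\{s=1/2\}$.

Our lower bound rests on the classical fact that some level of a generic height function contains a meridian or a longitude of~$T$.
Essential level curves are used to bound the trunk of knots in~\cite{Ozawa, BO}, and the lemma below is an analogue for fluxes of the argument given for torus knots in~\cite{EHLN}.

\begin{lemma}\label{L:Torus}
Let $X\in\VF$. Suppose that $\iota_X\Omega$ has a primitive~$\lambda$ whose restriction to~$T$ is $A\,dx+B\,dy$, with $A$ and $B$ constant. Then
\[\Tks(X)\ge2\min(|A|,|B|).\]
\end{lemma}

\begin{proof}
Let $h=h_0\circ\sigma$ be a height function.
The number $\tks_{h_0\circ R\circ\sigma}(X)$ depends continuously on $R\in\mathrm{SO}(4)$.
For generic~$R$, the affine function $h_0\circ R$ restricts on the surface $\sigma(T)\subset\R^4$ to a Morse function with distinct critical values.
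So in bounding $\tks_h(X)$ we may assume that $h|_T$ is such a function.

Cut $T$ along one regular level between any two consecutive critical values.
Each piece contains at most one critical point, so it is an annulus, a disc or a pair of pants.
If every cutting curve separated~$T$, these planar pieces would be glued in the pattern of a tree, and $T$ would be a sphere.
Hence some component~$c$ of a regular level of~$h|_T$ has a non-zero homology class $(m,n)=(\int_c dx,\int_c dy)$.
The curve~$c$ divides the level sphere~$S$ containing it into two discs.

Let $c'\subset T$ be a parallel copy of~$c$ at a slightly different height.
It misses these discs, so its linking number with~$c$ is zero.
On the other hand, $c'$ can be pushed into the solid torus $\{s>1/2\}$.
There it is homologous to $m$ times the core $\{z_2=0\}$, around which $c$ winds $n$ times.
Therefore $mn=0$, and
\[\Big|\int_c\lambda\Big|=|Am+Bn|\ge\min(|A|,|B|).\]
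Stokes' formula on each of the two discs gives $\int_S|d\lambda|\ge2\min(|A|,|B|)$.
\end{proof}

We normalize the Seifert fields by setting
\[X_a:=a\,\partial_x+a^{-1}\partial_y,\qquad 0<a\le1.\]
They are non-singular and belong to~$\VF$.
The following rough bounds are all we need. The upper one uses the same height function as~\cite{DR}.

\begin{proposition}\label{P:Seifert}
We have $\Hel(X_a)=1$ and $a\le\Tks(X_a)\le2a$.
\end{proposition}

\begin{proof}
The form $\lambda=a^{-1}s\,dx+a(1-s)\,dy$ is a primitive of $\iota_{X_a}\Omega$, and $\lambda\wedge d\lambda=\Omega$.
This gives the helicity.
The lower bound is Lemma~\ref{L:Torus} with $A=1/(2a)$ and $B=a/2$.

Let $S$ be a level sphere of~$h_0$.
Since $\partial_y$ is tangent to~$S$, the form $\iota_{X_a}\Omega$ restricts on~$S$ to $a\,d(|z_2|^2)\wedge dy$.
This is the pull-back by~$z_2$ of an area form of total mass~$a$ on the unit disc.
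The map $z_2$ is at most two-to-one on~$S$, so $\tks_{h_0}(X_a)\le2a$.
\end{proof}


\section{Ergodic vector fields and independence of helicity}
\label{S:Helicity}

Fix $a\in(0,1)$, and let $\cA$ be the closure in~$\VF$ of
\[\{\,g_*X_b\ :\ g\in G,\ b\in[a,1]\,\}.\]
We show that the ergodic fields are dense in~$\cA$.
This is a version of Katok's perturbation theorem~\cite{Katok}, and the technique is not new.
It is the conjugation method of~\cite{AK}, in the Baire category form due to Fathi and Herman~\cite{FH}, with the quarter turns used by Fayad and Saprykina~\cite{FS}.

\begin{lemma}\label{L:Annulus}
Let $v$ be a continuous function of mean zero on $[0,1]\times\R/\Z$, and let $\delta>0$.
There is an area-preserving diffeomorphism~$\psi$ of this annulus, equal to the identity near the boundary, such that
\begin{equation}\label{eq:small}
\int_0^1\Big|\int_0^1v(\psi(s,\theta))\,d\theta\Big|\,ds<\delta.
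\end{equation}
\end{lemma}

\begin{proof}
Cut the annulus into $N$ rectangles.
For $0\le k<N$, identify the $k$-th one with the unit square by writing $\theta=(k+r)/N$.
Let $\psi_N$ be the discontinuous map that acts on every square as the quarter turn $\rho(s,r)=(r,1-s)$. Then
\[\int_0^1v(\psi_N(s,\theta))\,d\theta=\frac1N\sum_{k=0}^{N-1}\int_0^1v\Big(r,\frac{k+1-s}N\Big)\,dr.\]
This Riemann sum tends to $\iint v=0$ uniformly in~$s$, so $\psi_N$ satisfies~\eqref{eq:small} for some~$N$.
As $v$ is bounded, it remains to find area-preserving diffeomorphisms of the square that are the identity near the boundary and agree with~$\rho$ outside a set of arbitrarily small area.

The levels $\{Q=q\}$, $0<q<1/16$, of the function $Q=s(1-s)r(1-r)$ are closed orbits of its Hamiltonian flow.
Since $\rho$ preserves $Q$ and the area form, it commutes with this flow.
So it acts on $\{Q=q\}$ as the flow for a time~$\ell(q)$, which can be chosen smooth in~$q$.
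Take a cut-off function~$\chi$ with compact support in $(0,1/16)$, equal to~$1$ on $[\eta,1/16-\eta]$ for a small $\eta>0$, and let $K$ be a primitive of~$\chi\ell$.
The time-one map of the Hamiltonian $K\circ Q$ has the required properties.
\end{proof}

\begin{proposition}\label{P:Ergodic}
The ergodic vector fields are dense in~$\cA$.
\end{proposition}

\begin{proof}
For $u$ a continuous function of mean zero on~$\Sph^3$ and $\delta>0$, consider the open subset of~$\cA$
\[U(u,\delta):=\Big\{X\in\cA\ :\ \Big\|\frac1L\int_0^Lu\circ\phi_X^t\,dt\Big\|_{L^1}<\delta\ \text{ for some }L>0\Big\}.\]
If $X\in U(u,\delta)$, every $X$-invariant measurable set~$E$ satisfies $|\int_Eu\,\Omega|<\delta$.
Let $(u_j)$ be a uniformly dense sequence among the continuous functions of mean zero.
If $X$ lies in all the sets $U(u_j,1/k)$, the indicator function of such an~$E$ is orthogonal to every~$u_j$.
It is then constant almost everywhere, so $X$ is ergodic.
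By Baire's theorem it is therefore enough to show that every $U(u,\delta)$ is dense in~$\cA$.

For $g\in G$, the homeomorphism $g_*$ of~$\cA$ maps $U(u\circ g,\delta)$ onto $U(u,\delta)$.
As $u$ is arbitrary, we only have to approximate each~$X_b$, $b\in[a,1]$, by elements of $U(u,\delta)$.
We may also assume that $b^2$ is rational.

Then a matrix of $\mathrm{SL}_2(\Z)$ changes $(x,y)$ into coordinates $(\theta,\tau)$ in which $X_b$ is a constant multiple of~$\partial_\tau$ and $\Omega=ds\wedge d\theta\wedge d\tau$.
Apply Lemma~\ref{L:Annulus} to $v(s,\theta)=\int_0^1u(s,\theta,\tau)\,d\tau$ and set
\[g(s,\theta,\tau):=(\psi(s,\theta),\tau).\]
This map is the identity near the circles $s=0$ and $s=1$.
It belongs to~$G$, and $g_*X_b=X_b$.

Now take $\beta\in[a,1]$ with $\beta^2$ irrational.
On each torus $\{s=\mathrm{const}\}$ the flow of~$X_\beta$ is an irrational linear flow.
So the time averages of $u\circ g$ converge, boundedly, to its mean on that torus, which is $\int_0^1v(\psi(s,\theta))\,d\theta$.
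By~\eqref{eq:small} we get $X_\beta\in U(u\circ g,\delta)$, that is, $g_*X_\beta\in U(u,\delta)$.
As $\beta$ tends to~$b$, these fields tend to $g_*X_b=X_b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Main}]
By Section~\ref{S:Semi}, the set $\{\Hel=1\}\cap\{\Tks\ge a\}$ is closed and $G$-invariant.
By Proposition~\ref{P:Seifert} it contains $X_b$ for all $b\in[a,1]$, so it contains~$\cA$.
The non-singular fields with $\Tks<3a$ form an open set that contains~$X_a$.
By Proposition~\ref{P:Ergodic}, this open set contains an ergodic element of~$\cA$, which is the required field.

Taking $a=1/2$ and $a=1/6$, we see that a function~$f$ as in the statement would satisfy both $f(1)\ge1/2$ and $f(1)<1/2$.
\end{proof}


\section{Discontinuity of the trunkenness}
\label{S:Jump}

Let $H=\partial_x+\partial_y$ be the Hopf field, so that $Y_\epsilon=FH+\epsilon\,\partial_y$.
The functions $F=2\Re(\bar z_1z_2)$ and $P:=\Im(\bar z_1z_2)$ are constant along the orbits of~$H$.
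Hence $FH$, $PH$ and~$Y_\epsilon$ preserve~$\Omega$.

\begin{proof}[Proof of Theorem~\ref{T:Jump}]
For $\epsilon\neq0$, the map $\sigma_\epsilon(z)=e^{-2iP(z)/\epsilon}z$ is the time-one map of the field $-PH/(\pi\epsilon)$.
So $h_\epsilon=h_0\circ\sigma_\epsilon$ is a height function.
Along the flow of~$Y_\epsilon$ we have
\[\dot z_1=2\pi iFz_1\qquad\text{and}\qquad\dot P=\pi\epsilon F,\]
so that $e^{-2iP/\epsilon}z_1$ is constant.
Thus $Y_\epsilon$ is tangent to every level of~$h_\epsilon$, and $\Tks(Y_\epsilon)=0$.

The unitary involution $(z_1,z_2)\mapsto(z_1+z_2,z_1-z_2)/\sqrt2$ preserves $\Omega$ and~$H$, and it turns $F$ into $|z_1|^2-|z_2|^2=2s-1$.
So $Y_0$ has the same trunkenness as $Z=(2s-1)H$. Now
\[\iota_Z\Omega=(2s-1)\,ds\wedge(dx-dy)=d\big(s(1-s)(dy-dx)\big).\]
This primitive is smooth on~$\Sph^3$ and restricts to $(dy-dx)/4$ on~$T$.
Lemma~\ref{L:Torus} gives $\Tks(Y_0)\ge1/2$.
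\end{proof}

The example locates the gap in the proof of \cite[Theorem~B]{DR}.
When $X_n$ tends to~$X$, the difference $\tks_h(X_n)-\tks_h(X)$ tends to zero for each fixed~$h$.
The second case of that proof applies this to height functions that depend on~$n$, and the functions~$h_\epsilon$ show that the convergence is not uniform in~$h$.


\end{document}
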